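\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\title{Exact Spreading Exponents in a Dynamical Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by numerical reports of tunable anomalous diffusion, we study an atom in the incommensurate lattice generated by a lossy cavity, retaining the quantum fluctuations of the field and the back-action of the atom. For the golden ratio, and for any other badly approximable wavelength ratio, we prove that the wavepacket becomes Gaussian with variance $2Dt+O(t^{7/8})$. This holds on an open set of parameters, which contains the resonant cavity at every pump strength and loss rate, and strongly damped cavities at every ratio of detuning to loss. Anomalous transport does exist, with an arithmetic origin. Without dispersive shift, for almost every pump strength and detuning, a dense set of irrational ratios gives almost ballistic spreading at arbitrarily late times.
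\end{abstract}

\maketitle

An atom that scatters light into an optical cavity moves in a potential with quantum dynamics of its own\cite{Ritsch}. If the cavity mode is incommensurate with a static lattice, one obtains a dynamical Aubry-Andr\'e model\cite{AA}, in which mean-field theory predicts localization\cite{Rojan}. Zheng and Cooper\cite{ZC} simulated the full master equation and found a wavepacket width $\sigma\sim t^\gamma$, with $\gamma$ falling from above $1/2$ to below $1/2$ as the pump increases. They interpreted this as a L\'evy walk and concluded that anomalous diffusion is generic. Their simulations gave normal diffusion in the limit of infinite loss.

Simulations cannot decide whether such exponents persist. Slow classical noise can produce transient subdiffusion\cite{GIK}, and classical modulation of a quasiperiodic lattice has been observed to give diffusion\cite{DErrico}. Recent work finds subdiffusion for a bath attached to one site\cite{Suarez}, and for local dephasing with singular potentials or vanishing hoppings\cite{Thomas}. The proofs of diffusion in Markovian potentials\cite{KS,Schenker} use the known infinite-temperature steady state, and require the noise to distinguish all pairs of sites uniformly. Both properties fail in a cavity. Back-action makes the steady state unknown, and one mode barely distinguishes sites related by an approximate translation or reflection of its profile. To our knowledge, the asymptotic exponent has not been determined for any finite loss rate.

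In this paper, we prove that $\gamma=1/2$ on an open set of parameters of the full model, so that the exponent cannot be tuned there. We also prove that other irrational wavelength ratios give anomalous transport. The first result uses a renormalization of the propagator, in the spirit of work on random environments\cite{BK} and phonon baths\cite{DRK}. Its new ingredient is a fixed point that includes the long-lived reflection coherences. The dependence on arithmetic parallels that of classical walks in quasiperiodic environments\cite{Sinai,DFS}.

\textit{Model.} We take the model of Ref.~\cite{ZC} for one atom on an infinite chain,
\begin{align}
H&=H_0+\Delta\hat a^\dag\hat a+\lambda(\hat a+\hat a^\dag)u+U\hat a^\dag\hat a\,u^2,\\
\partial_t\rho&=-i[H,\rho]+\kappa(2\hat a\rho\hat a^\dag-\hat a^\dag\hat a\rho-\rho\hat a^\dag\hat a).\label{QME}
\end{align}
Here $H_0=-J(\mathcal T+\mathcal T^\dag)$ with $\mathcal T|j\rangle=|j+1\rangle$, $X$ is the position, $u=\cos(\theta X+\phi)$, $\theta=2\pi\beta$, and $J,\lambda,\kappa>0$. Initially the atom occupies site $0$ and the cavity is empty. The width is given by $\sigma^2=\langle X^2\rangle-\langle X\rangle^2$.

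\textit{Wavepacket spreading.} A ratio $\beta$ is badly approximable if $|q\beta-r|\ge c/q$ for some $c>0$ and all integers $q\geq1$ and $r$. Every quadratic irrational has this property, including the value $(\sqrt5-1)/2$ used in Ref.~\cite{ZC}. We establish two results.

\textbf{Result A.} Fix $J$ and a badly approximable $\beta$. There is an open set $\mathcal D$ of parameters $(\lambda,\kappa,\Delta,U)$ that contains
\begin{itemize}
\item[(a)] every point $(\lambda,\kappa,0,0)$;
\item[(b)] for any $(\lambda,\kappa,\Delta,U)$, the points $(\sqrt M\lambda,M\kappa,M\Delta,U)$ with $M$ sufficiently large.
\end{itemize}
At each point of $\mathcal D$ there is a constant $D>0$, independent of $\phi$, such that
\begin{equation}
\langle e^{ipX}\rangle_t=e^{-Dp^2t}+O(t^{-1/8}),\qquad \sigma^2(t)=2Dt+O(t^{7/8}).\label{main}
\end{equation}
The errors are uniform in $\phi$ and in complex $p$ with $|p|\le R/\sqrt t$, for any fixed $R$.

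\textbf{Result B.} Fix $J,\kappa,\phi$ and set $U=0$. For almost every $(\lambda,\Delta)$, each rational $\beta$ with denominator at least $4$ gives $\limsup_{t\to\infty}\sigma(t)/t>0$. Moreover, for a dense $G_\delta$ set of irrational $\beta$, one has $\sigma(t)>t/\ln t$ along a sequence $t\to\infty$.

At $U=0$ the mean-field potential depends on the cavity parameters only through $\lambda^2\Delta/(\Delta^2+\kappa^2)$, which is constant along the curves (b). Thus $\mathcal D$ reaches into the mean-field localized phase of Ref.~\cite{ZC}.

To prove Result A we identify the slow modes, treat two limiting cases, and then show that their behaviour is stable. We write $\lesssim$ for an inequality up to a constant, and $c$ for a positive constant.

\textit{Operator space.} We use the Heisenberg picture. Atomic observables are expanded in
\[
W_k=e^{-i\theta k_1k_2/2}e^{ik_1(\theta X+\phi)}\mathcal T^{k_2},\qquad W_kW_l=e^{i\theta k\wedge l/2}W_{k+l},\qquad k,l\in\mathbb Z^2 .
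\]
These are orthonormal for $\langle A,B\rangle=\tau(A^\dag B)$, where $\tau$ is the trace per site. A polynomial is a finite combination of the $W_k$. Left and right multiplication by $B$ are denoted by $L_B,R_B$, and by $L_k,R_k$ if $B=W_k$. We set $d=[u,\cdot\,]$.

Cavity observables are normally ordered, with $\hat a\to z$ and $\hat a^\dag\to\bar z$. As in the hierarchy method\cite{TK}, the generator takes the exact form
\begin{align}
\cL={}&i[H_0,\cdot\,]-(\kappa-i\Delta)\bar z\partial_{\bar z}-(\kappa+i\Delta)z\partial_z
+i\lambda\left[(z+\bar z)d+L_u\partial_{\bar z}-R_u\partial_z\right]\notag\\
&+iU\left(\bar zz[u^2,\cdot\,]+L_{u^2}\bar z\partial_{\bar z}-R_{u^2}z\partial_z\right).\label{gen}
\end{align}
Put $x=z+\bar z$ and $y=i(\bar z-z)$. For a parameter $\nu>0$, let $\mathcal H$ be the Hilbert space with orthonormal basis $W_kx^m(\nu y)^n/\sqrt{m!n!}$. Then $b^\dag=x$, $b=\partial_x$ and $b_y^\dag=\nu y$, $b_y=\partial_y/\nu$ are ladder operators. Let $N=b^\dag b+b_y^\dag b_y$, and let $\Pi$ project onto $N=0$.

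For irrational $\beta$ the C$^*$-algebra of the $W_k$ is simple and nuclear\cite{Cstar}. Its automorphisms can therefore be applied separately to $L$ and $R$ without changing operator norms. This holds on the norm-closed algebra generated by $L_k$, $R_k$ and the bounded operators on the cavity factor, in which we work. We use two kinds of automorphism.

The first is the reflection $\iota(W_k)=W_{-k}$. We call an operator $T$ on $\mathcal H$ \emph{even} if it is invariant under $L_k\to L_{-k}$ and, separately, under $R_k\to R_{-k}$. The second is the twist $\alpha_w(L_mR_n)=e^{i(w'\cdot m+w''\cdot n)}L_mR_n$, where $w=(w',w'')$. Its analytic continuation defines the submultiplicative norms
\[
\|T\|_\ell=\sup\{\|\alpha_w(T)\|:\ w\in\mathbb C^4,\ |\mathrm{Im}\,w|_\infty\le1/\ell\},
\]
which decrease with $\ell$. The three-lines theorem gives
\begin{equation}
\|T\|_\ell\le\|T\|^{1-1/m}\,\|T\|_{\ell/m}^{1/m},\qquad m>1.\label{three}
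\end{equation}
For a two-vector $p$ we write $T(p)=\alpha_{(0,-p)}(T)$. Since $\alpha_{(w',w')}$ is conjugation by $e^{iw'\cdot k}$, Cauchy's estimates give, for real $p$,
\begin{equation}
\|(1+|k|/\ell)^m\partial_p^nT(p)W_0\|\lesssim_{m,n}\ell^n\|T\|_\ell .\label{cauchy}
\end{equation}

In every case below, $\cL$ differs from its free cavity part by an operator of small relative bound. The Neumann series for the resolvent then shows that $P_t=e^{t\cL}$ is an analytic semigroup in our algebra, with $\|P_t\|_\ell$ locally bounded in $t$ for $\ell\geq 1$. It is even, because $\iota$ fixes $u$ and $H_0$, and it fixes the identity observable $W_0$.

The connection with the wavepacket is
\begin{equation}
\langle e^{ipX}\rangle_t=\sum_ne^{in\phi}\langle W_{(n,0)},P_t(\mathbf p)W_0\rangle,\qquad \mathbf p=(0,-p).\label{char}
\end{equation}
To justify this, note that $f_n=\langle\hat a^{\dag n}\hat a^n\rangle$ obeys $\dot f_n\le-2n\kappa f_n+2n\lambda\sqrt{f_nf_{n-1}}$, so that $f_n\le(\lambda/\kappa)^{2n}$. Physical expectations are therefore defined for every $A\in\mathcal H$ that decays exponentially in $k$. For real $p$, the generator sends $Ae^{ipX}$ to $(\cL(\mathbf p)A)e^{ipX}$. Hence the expectation of $(P_{t-s}(\mathbf p)W_0)e^{ipX}$ at time $s$ is independent of $s$. This gives Eq.~(\ref{char}), which extends to small complex $p$ by analyticity.

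\textit{Slow modes.} Define two vector operators $\xi,\eta$, with values on the torus $(-\pi,\pi]^2$, by
\[
e^{im\cdot\xi}=L_mR_{-m},\qquad e^{im\cdot\eta}=L_mR_m .
\]
The first is diagonal, with eigenvalue $\xi_k=\theta(k_2,-k_1)$ on $W_k$. The second generates shifts, $e^{im\cdot\eta}W_k=W_{k+2m}$. Observables with $\xi\approx0$ or $\eta\approx0$ nearly commute with both $u$ and $H_0$. They describe approximate translations and approximate reflections, respectively. The map $R_k\to R_{-k}$ exchanges $\xi$ and $\eta$, and we call it \emph{duality}.

The arithmetic of $\beta$ enters only through $|\xi_k|\ge c/|k|$ for $k\ne0$. Divide the torus into squares $\square$ of side comparable to $1/r$, and put $|f|_r=\|(1+|k|/r)^2f\|$. Then
\begin{equation}
\|T\Pi\|\lesssim\sum_\square\sup_{p\in\square}|T(p)W_0|_r .\label{column}
\end{equation}
Indeed, $R_k^{-1}TR_k=T(\xi_k)$, so $TW_k$ is the vector $T(\xi_k)W_0$ translated by $k$, up to phases. The points $k$ with $\xi_k$ in one square are $cr$-separated. The sum of $(1+|l-k|/r)^{-4}$ over these points is therefore bounded uniformly in $l$. Applying Cauchy-Schwarz in each square gives Eq.~(\ref{column}).

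We say that a complex symmetric $2\times2$ matrix $C$ has \emph{scale} $\ell$ if $\mathrm{Re}\,C\ge c_0\ell^2$ and $\|C\|\le\ell^2/c_0$. Here $c_0>0$ is fixed and $\ell$ is large. Let $g_C(p)$ be the periodization of $e^{-p\cdot Cp}$, normalized by $g_C(0)=1$, and set
\[
G_C=g_C(\xi)\Pi,\qquad G_C'=g_C(\eta)\Pi .
\]
The operator $G'$ is convolution in $k$ with a Gaussian of width $\ell$ and height $\ell^{-2}$, whose $\ell^2$ norm is $O(1/\ell)$. Equation (\ref{column}), applied to the twists of $G'G$, and duality give $\|G'G\|_\ell+\|GG'\|_\ell\lesssim1/\ell$.

Our candidate for the long-time propagator is $Q_C$, defined by
\begin{equation}
1-Q_C=(1-G')(1-GG')^{-1}(1-G)=(1-G)(1-G'G)^{-1}(1-G').\label{Q}
\end{equation}
Both products expand into the same signed sum of alternating words in $G$ and $G'$. Thus $Q_C$ is even, and $Q_CW_0=W_0$ exactly. The near orthogonality of $G$ and $G'$ gives, for $C,C'$ of scale $\ell$,
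\begin{equation}
\|Q_C-G_C-G'_C\|_\ell+\|Q_CQ_{C'}-Q_{C+C'}\|_\ell\lesssim1/\ell,\qquad\|Q_C\|\le1+O(1/\ell).\label{Qprop}
\end{equation}

\textit{Resonant and large dissipation limits.} We treat both limits using
\begin{equation}
\cL_0=ih-\Gamma d^2+i\lambda(b+b^\dag)d-\kappa N,\qquad h=[H_0+V_0u^2,\cdot\,].\label{L0}
\end{equation}
In case (a), $\Gamma=V_0=0$. In case (b), $\Gamma>0$, $V_0$ is real, and the cavity factor is absent, so that $b=N=0$. The semigroup $P^0_t=e^{t\cL_0}$ is contractive, because
\[
-\mathrm{Re}\langle A,\cL_0A\rangle=E(A)^2\equiv\kappa\|N^{1/2}A\|^2+\Gamma\|dA\|^2 .
\]
We show in six steps that there is a matrix $\sD$ with $\mathrm{Re}\,\sD>0$ such that
\begin{equation}
\|P_t^0-Q_{t\sD}\|_{\sqrt t}\to0\qquad(t\to\infty).\label{start}
\end{equation}
We use the seminorm $\|\nabla A\|^2=\|N^{1/2}A\|^2+\|hA\|^2+\|dA\|^2$.

(i) \emph{There are no other slow modes.} The elements $w_m=W_m+W_{-m}$ obey
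\[
w_mw_n=e^{i\theta m\wedge n/2}w_{m+n}+e^{-i\theta m\wedge n/2}w_{m-n}.
\]
Starting from $u$ and $H_0$, this generates the $w_m$ on the two axes. Using both orders of multiplication, it then generates all $w_m$. For an atomic observable $A$, write $\simeq$ for equality up to a fixed finite sum of terms $f(hA)f'$ and $f(dA)f'$, with $f,f'$ polynomials. By the Leibniz rule, $[n,A]\simeq0$ for every $\iota$-invariant polynomial $n$.

We next use Galois coordinates\cite{CHR} for $\iota$, that is, polynomials with $\sum_if_if_i'=1$ and $\sum_if_i\iota(f_i')=0$. To see that they exist, note that the sums $\sum_if_if_i'$ subject to the second condition form a two-sided ideal. It contains $1-W_{2m}$ and its conjugates $1-e^{2i\theta n\wedge m}W_{2m}$, and hence contains $1$.

Set $A_1=\sum_if_iAf_i'$ and $A_2=\sum_if_iA\iota(f_i')$. Since $f_i'+\iota(f_i')$ is invariant, $A_1+A_2\simeq A$. The invariant elements $n_{ji}=(1+\iota)(f_j'W_mf_i)$ satisfy
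\[
\sum_jf_jn_{ji}=W_mf_i,\qquad\sum_in_{ji}f_i'=f_j'W_m,\qquad\sum_in_{ji}\iota(f_i')=\iota(f_j')W_{-m}.
\]
Moving them through $A$ gives $e^{im\cdot\xi}A_1\simeq A_1$ and $e^{im\cdot\eta}A_2\simeq A_2$. For general $A\in\mathcal H$ we apply this to $\Pi A$ and obtain
\begin{equation}
A=A_1+A_2+A_3,\qquad\||\xi|A_1\|+\||\eta|A_2\|+\|A_3\|\lesssim\|\nabla A\| .\label{split}
\end{equation}
The two factorizations in Eq.~(\ref{Q}) now give, for $C$ of scale $\ell$,
\begin{equation}
\|(1-Q_C)A\|\lesssim\ell\|\nabla A\| .\label{poinc}
\end{equation}

(ii) \emph{Currents are commutators.} Let $o=W_k-W_{-k}$ with $k\ne0$. Choosing $m\wedge k\ne0$ in $e^{im\cdot\xi}A_1\simeq A_1$ expresses $\tau(oA_1)$ through $hA$ and $dA$. The same is true of $\tau(oA_2)=\tau[W_{-k}(e^{ik\cdot\eta}-1)A_2]$. By cyclicity of $\tau$, every polynomial with $\iota(o)=-o$ therefore has the form
\begin{equation}
o=hB_1+dB_2,\qquad B_1,B_2\ \text{polynomials}.\label{odd}
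\end{equation}

We also need the sector bound
\begin{equation}
|\langle A',\cL_0A\rangle|\lesssim\|\nabla A'\|\,\|\nabla A\| .\label{sector}
\end{equation}
Only $h$ requires an argument. It is a combination of the operators $[w_m,\cdot\,]=L_{-m}(e^{im\cdot\xi}-1)(e^{im\cdot\eta}-1)$, whose three factors commute. With Eq.~(\ref{split}), this bounds all terms except $\langle A_1',hA_1\rangle$ and $\langle A_2',hA_2\rangle$. The matrix element of $[w_m,\cdot\,]$ between $k$ and $k\pm m$ is $\lesssim\min(|\xi_k|,|\xi_{k\pm m}|)$, while the larger of these two numbers is at least $|\xi_m|/2$. Hence $\pm h\lesssim|\xi|^2$, and by duality $\pm h\lesssim|\eta|^2$. This bounds the two remaining terms.

(iii) \emph{Dissipation controls the whole gradient.} Bond by bond, one checks the Askey-Wilson type relation
\[
u^2H_0-2\cos\theta\,uH_0u+H_0u^2=\sin^2\!\theta\,H_0 .
\]
Put $B=[H_0,A]$ and $\zeta=u^2-\cos^2(\theta/2)$. Commuting the relation with $A$ gives $\|B\zeta\|\lesssim\|dA\|+\|dB\|$.

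The function $\zeta_j$ is small only if $\theta j+\phi\approx\pm\theta/2$ modulo $\pi$. In that case $\zeta_{j\pm1}$ and $\zeta_{j\pm2}$, with the same choice of sign, are bounded away from zero. Since $\psi_j=-(H_0\psi)_{j\pm1}/J-\psi_{j\pm2}$ for any wavefunction, we have $\zeta^2+H_0\zeta^2H_0\ge c$. Thus
\[
\|B\|\lesssim\|B\zeta\|+\|BH_0\zeta\|\lesssim\|B\zeta\|+\|[H_0,B]\zeta\| .
\]
Applying the first estimate to both $A$ and $B$ yields
\begin{equation}
\|hA\|\lesssim\|dA\|+\|dhA\|+\|dh^2A\| .\label{bracket}
\end{equation}
The term $V_0[u^2,\cdot\,]=V_0(L_u+R_u)d$ in $h$ does not affect this inequality, because $L_u+R_u$ commutes with $d$.

We now apply the commutator method of hypocoercivity\cite{Villani} to $A(s)=P_s^0A$, with $\|A\|=1$. We have $\int_0^\infty E^2ds\le1/2$. Put $F_n=dh^n\Pi A(s)$ for $n\geq 0$. In case (a), also let $\lambda F_{-1}$ be the coefficient of $x$ in $A(s)$. Then $\dot F_n=iF_{n+1}+O(E)$ and $\|F_n\|\lesssim\min(1,\|\nabla A(s)\|)$.

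Set $I_n=\int_0^t\|F_n\|^2ds$ and $I=1+\int_0^t\|\nabla A(s)\|^2ds$. Integrating $\partial_s\langle F_n,F_{n+1}\rangle$ gives $I_{n+1}\lesssim\sqrt I+\sqrt{I_nI}$. We have $I_{-1}\lesssim1$ in case (a) and $I_0\lesssim1$ in case (b). With Eq.~(\ref{bracket}), it follows that $I\lesssim1+I_0+I_1+I_2\lesssim I^{7/8}$. Therefore
\begin{equation}
\int_0^\infty\|\nabla P_s^0A\|^2ds\lesssim\|A\|^2 .\label{energy}
\end{equation}
The same holds for the adjoint semigroup. Since $\eta$ has no eigenvectors, Eq.~(\ref{split}) then shows that $W_0$ spans the kernel of $\cL_0^\dag$.

(iv) \emph{Gaussian locality.} For small $|\mathrm{Im}\,w|$,
\begin{equation}
\|\alpha_w(P_t^0)\|\le2\exp[O(|\mathrm{Im}\,w|^2t)] .\label{gauss}
\end{equation}
It suffices to treat imaginary $w$. Call an operator $B$ harmless if $|\langle A,BA\rangle|\lesssim\|A\|E(A)$. The first derivative of $\alpha_w(\cL_0)$ consists of harmless terms, and of left or right multiplications by odd polynomials.

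By Eq.~(\ref{odd}), $L_o=[h,L_{B_1}]+[d,L_{B_2}]$. Up to harmless terms, the first commutator is $[\cL_0,-iL_{B_1}]$. The second is harmless in case (b). In case (a) it differs by a harmless term from $[\cL_0,L_{B_2}(b^\dag\Pi+\Pi b)/i\lambda]$, since their $N=0$ blocks agree. Right multiplications are treated identically.

A bounded similarity transformation $1+O(w)$ therefore makes the whole linear term harmless. The remainder is $O(w^2)$ relative to $(N+1)^{1/2}$. The real part of the transformed quadratic form is at most $-E^2/2+O(|w|^2)\|A\|^2$, which proves Eq.~(\ref{gauss}).

(v) \emph{The diffusion matrix.} We use approximate correctors, following Kipnis and Varadhan and the sector-condition extension of their method\cite{KV}. Write $\cL_0(p)=\cL_0+p_i\cL_i+\frac12p_ip_j\cL_{ij}+\cdots$, with sums over $i,j=1,2$. The vectors $\cL_iW_0$ and $\cL_i^\dag W_0$ are odd. By Eq.~(\ref{odd}), their inner products with $A$ are $\lesssim\|\nabla A\|$.

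Let $\chi=(\mu-\cL_0)^{-1}\cL_iW_0$ with $0<\mu<1$. Then $\mu\|\chi\|^2+E(\chi)^2\lesssim\|\nabla\chi\|$. The $N=0$ and $N=1$ components of the equation for $\chi$ give $\|\nabla\chi\|\lesssim1+\mu\|\chi\|+E(\chi)$. Hence $\|\nabla\chi\|+\mu\|\chi\|^2\lesssim1$.

By Eq.~(\ref{sector}), the residual $\cL_0\chi+\cL_iW_0=\mu\chi$ is bounded in the Hilbert norm dual to $\|\nabla\cdot\|$. It tends to zero in $\mathcal H$ as $\mu\to0$, and hence weakly in that dual space. By Mazur's lemma, for each $\epsilon>0$ there are convex combinations $\chi_i$ with
\[
\|\nabla\chi_i\|\lesssim1,\qquad r_i=\cL_0\chi_i+\cL_iW_0,\qquad|\langle A,r_i\rangle|\le\epsilon\|\nabla A\| .
\]
Let $m_{ij}$ be the symmetrization of $\cL_i\chi_j+\frac12\cL_{ij}W_0$. The matrix $\sD^\epsilon_{ij}=-\langle W_0,m_{ij}\rangle$ is bounded uniformly in $\epsilon$. The range of $\cL_0$ is dense in $W_0^\perp$, so we can choose $\chi_{ij}$ with $\|\cL_0\chi_{ij}+m_{ij}+\sD^\epsilon_{ij}W_0\|\le\epsilon$. Then
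\[
[\cL_0(p)+p\cdot\sD^\epsilon p](W_0+p_i\chi_i+p_ip_j\chi_{ij})=p_ir_i+O(\epsilon|p|^2)+O_\epsilon(|p|^3).
\]

For $p=\xi_k$, conjugation by $R_k$ turns $P_s^0$ into $P_s^0(p)$ and changes $h,d$ by $O(|p|)$. Hence Eq.~(\ref{energy}) gives $\int_0^t\|\nabla P_s^0(p)^\dag A\|^2ds\lesssim(1+|p|^2t)\|A\|^2$. This extends to all real $p$, because the $\xi_k$ are dense. For $|p|\le R/\sqrt t$ and times up to $t$, the three errors above thus contribute $O_R(\epsilon)+o(1)$ to Duhamel's formula. Taking a limit point $\sD$ of $\sD^\epsilon$ as $\epsilon\to0$, we find
\begin{equation}
\sup_{s\le t,\ |p|\le R/\sqrt t}\|P_s^0(p)W_0-e^{-sp\cdot\sD p}W_0\|\to0\qquad(t\to\infty).\label{clt}
\end{equation}

Contractivity implies $\mathrm{Re}\,\sD\ge0$. Suppose that $\mathrm{Re}\,n\cdot\sD n=0$ for a real unit vector $n$, and choose $k=k(t)$ with $\sqrt t\,\xi_k\to Rn$. Then $P_s^0W_k$ stays within $o(1)$ of a phase times $W_k$ for $s\le t$. Equation (\ref{poinc}), with $C=|\xi_k|^{-2}$, gives $\|\nabla P_s^0W_k\|\gtrsim|\xi_k|$. This contradicts Eq.~(\ref{energy}) for large $R$. Thus $\mathrm{Re}\,\sD>0$.

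(vi) \emph{Convergence in norm.} By Eqs.~(\ref{cauchy}) and (\ref{gauss}) and interpolation, Eq.~(\ref{clt}) also holds in the norm $|\cdot|_{\sqrt t}$. Equation (\ref{column}) and duality then give
\[
P_s^0Q_C=Q_{C+s\sD}+o(1)
\]
uniformly for $s\le t$, whenever $C/t$ is fixed and has positive real part.

Take a unit vector $A$. By Eq.~(\ref{energy}) there is $s\le\epsilon t$ with $\|\nabla P_s^0A\|^2\lesssim1/\epsilon t$. By Eq.~(\ref{poinc}), applying $Q_{\epsilon^2t\sD}$ changes $P_s^0A$ by $O(\sqrt\epsilon)$. Evolving for the remaining time $t-s$, we obtain
\[
P_t^0A=Q_{t\sD}P_s^0A+O(\sqrt\epsilon)+o(1).
\]
We also have $\|(P_s^0-1)Q_{t\sD}^\dag\|=O(\epsilon)+o(1)$. Any contraction obeys $\|P^\dag f-f\|^2\le2\|f\|\|Pf-f\|$, so $\|Q_{t\sD}(P_s^0-1)\|=O(\sqrt\epsilon)+o(1)$. All errors are uniform in $A$, and $\epsilon$ is arbitrary. Hence $\|P_t^0-Q_{t\sD}\|\to0$. Equations (\ref{three}) and (\ref{gauss}) give Eq.~(\ref{start}).

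\textit{Renormalization method.} Back-action destroys the contractivity used above. Even weak back-action could therefore change the exponent, as Result B shows. We exclude this for badly approximable $\beta$ by the following statement, which requires no knowledge of the steady state.

There are an integer $K$ and a number $\epsilon_0>0$, depending only on $\beta$ and $c_0$, with this property. Suppose that $\cP$ is even, $\cP W_0=W_0$, $C$ has scale $\ell$, and
\begin{equation}
\|\cP-Q_C\|_\ell\le\delta,\qquad\delta\le\epsilon_0,\qquad\delta\ell\ge1/\epsilon_0 .\label{hyp}
\end{equation}
Then there are a matrix $\tilde C=C+O(\delta\ell^2)$ and an even $S$, with $SW_0=W_0$ and $\|S^{\pm1}-1\|_\ell=O_K(\delta)$, such that
\begin{equation}
\|S\cP^KS^{-1}-Q_{K\tilde C}\|_{\sqrt K\ell}\le K^{-3/8}\delta .\label{RG}
\end{equation}

To prove this, note that $\langle W_0,\cP(p)W_0\rangle$ is even in $p$. Define $\tilde C$ by its expansion $1-p\cdot\tilde Cp+O(|p|^4)$. Cauchy's estimate gives $\tilde C=C+O(\delta\ell^2)$. Put $Q=Q_{\tilde C}$ and $T=\cP-Q$. Then $T$ is even, $TW_0=0$ and $\|T\|_\ell\lesssim\delta$. By Eqs.~(\ref{cauchy}) and (\ref{Qprop}), the vector $f(p)=T(p)W_0$ satisfies
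\begin{equation}
\|(1+|k|/\ell)^mf(p)\|\lesssim_m\delta\ell|p|,\qquad|\langle W_0,f(p)\rangle|\lesssim\delta\ell^4|p|^4+\ell|p|^2 .\label{f}
\end{equation}

The central estimate is
\begin{equation}
\|Q^iTQ^j\|\lesssim\frac{\delta}{\sqrt{1+j}\,[1+\min(i,j)]},\qquad0\le i,j\le2K,\label{key}
\end{equation}
with a constant independent of $K$. Errors $O_K(1/\ell)$ can be absorbed by choosing $\epsilon_0$ small. We may thus replace $Q^j$, for $j\geq 1$, by $G_j+G_j'$, where the index $j$ stands for $j\tilde C$. These operators are uniformly bounded, so it suffices to treat $i\le j$ and $j\ge1$. By duality only $TG_j$, $G_iTG_j$ and $G_i'TG_j$ remain. We apply Eq.~(\ref{column}) with $r=\sqrt j\,\ell$. The factor $g_j(p)$, or its square root, converts each power of $\ell|p|$ into $j^{-1/2}$.

For $TG_j$, the first bound in Eq.~(\ref{f}) gives $\delta j^{-1/2}$.

For $G_iTG_j$, the component of $\Pi f(p)$ at $k$ is multiplied by $g_i(\xi_k+p)g_j(p)$. The component $k=0$ contributes $O(\delta j^{-2}+1/\ell)$. For $k\ne0$, either $p$ or $\xi_k+p$ has size at least $c/|k|$. Hence
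\[
|g_i(\xi_k+p)|\,|g_j(p)|^{1/2}\lesssim e^{-c\,i\ell^2/|k|^2}\lesssim|k|^2/(i\ell^2),
\]
and these components contribute $\delta j^{-1/2}i^{-1}$.

For $G_i'TG_j$, evenness implies that the reflection $k\to-k$ maps $f(p)$ to $f(-p)$. The symmetric part of $f(p)$ is therefore $O(\delta\ell^2|p|^2)$ in the weighted norms of Eq.~(\ref{f}). The antisymmetric part of $\Pi f(p)$ is a sum of dipoles $W_k-W_{-k}$. Now $G_i'(p)$ is convolution with a Gaussian of width $\varrho=\sqrt i\,\ell\le r$, modulated at wavevector $p$. Up to factors $(1+|k|/\ell)^2$, it obeys
\[
|G_i'(p)W_k|_r\lesssim\varrho^{-1},\qquad|G_i'(p)(W_k-W_{-k})|_r\lesssim\varrho^{-1}|k|(\varrho^{-1}+|p|).
\]
Summing over $k$ by Cauchy-Schwarz costs a factor $\ell$. Thus $|G_i'(p)f(p)|_r\lesssim\delta\ell|p|\,i^{-1/2}(i^{-1/2}+\ell|p|)$, which again contributes $\delta j^{-1/2}i^{-1}$. This proves Eq.~(\ref{key}).

We now choose
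\[
S=1+Y,\qquad Y=\sum_{0\le j\le K/4}Q^jTQ^j .
\]
This operator is even and fixes $W_0$. In the norm $\|\cdot\|_\ell$,
\[
S\cP^KS^{-1}=Q_{K\tilde C}+Z+O_K(\delta^2+1/\ell),\qquad Z=YQ^K-Q^KY+\sum_{i+j=K-1}Q^iTQ^j .
\]
By Eq.~(\ref{key}), both $YQ^K$ and the sum of the terms with $j>K/4$ have norm $\lesssim\delta K^{-1/2}\ln K$. The other terms combine with $-Q^KY$ into
\[
\sum_{j\le K/4}(Q^{K-1-2j}-Q^K)\,Q^jTQ^j .
\]
The difference in parentheses has norm $\lesssim(j+1)/K$, so this sum is $\lesssim\delta K^{-1/2}$. Hence $\|Z\|\lesssim\delta K^{-1/2}\ln K$.

For $K\ge400$, all the powers of $Q$ involved are also uniformly bounded in $\|\cdot\|_{\sqrt K\ell/20}$. In that norm $Z$ is therefore $O(K\delta)$. Equation (\ref{three}) with $m=20$ gives
\[
\|Z\|_{\sqrt K\ell}\lesssim\delta K^{-17/40}\ln K .
\]
Since $17/40>3/8$, choosing first $K$ large and then $\epsilon_0$ small proves Eq.~(\ref{RG}).

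\textit{Diffusion with back-action.} We can now prove Result A. For either limiting case, choose $c_0$ so that all matrices near $\sD$ have scale $1$. Choose $\delta_0$ small, and then $t_0=\ell_0^2$ so large that $\delta_0\ell_0\ge1/\epsilon_0$ and $\|P^0_{t_0}-Q_{t_0\sD}\|_{\ell_0}\le\delta_0/2$. We only need to compare the full dynamics with the limiting one at the fixed time $t_0$.

In case (a), Eq.~(\ref{gen}) gives
\[
\cL-\cL_0=-\nu\lambda b_y(L_u+R_u)+\Delta(b_y^\dag b/\nu-\nu b^\dag b_y)+\text{the term in }U .
\]
Relative to $N+1$, this difference and its twists with $|\mathrm{Im}\,w|_\infty\le1$ are $O(\nu+|\Delta|/\nu+|U|/\nu^2)$. For small $\nu$ and $|\Delta|,|U|\le\nu^3$, perturbation theory for analytic semigroups\cite{Kato} gives $\|P_{t_0}-P^0_{t_0}\|_{\ell_0}<\delta_0/2$.

In case (b), take $\nu=1$ and write $\cL=M\mathcal A+\sqrt M\mathcal B+\mathcal C$. The free cavity generator $\mathcal A$ is normal and sectorial, and its isolated eigenvalue zero has projection $\Pi$. The operators $\mathcal B,\mathcal C$ are $\mathcal A$-bounded, and $\Pi\mathcal B\Pi=0$. By second-order perturbation theory\cite{Kato}, as $M\to\infty$ the perturbed spectral projection tends in norm to $\Pi$, and the generator on its range tends to
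\[
\Pi\mathcal C\Pi-\Pi\mathcal B\mathcal A^{-1}\mathcal B\Pi=i[H_0,\cdot\,]-\lambda^2\left(\frac{L_u}{\kappa-i\Delta}-\frac{R_u}{\kappa+i\Delta}\right)d .
\]
This is Eq.~(\ref{L0}) with $\Gamma=\lambda^2\kappa/(\kappa^2+\Delta^2)$ and $V_0=-\lambda^2\Delta/(\kappa^2+\Delta^2)$. The complementary part of $P_{t_0}$ is $O(e^{-M\kappa t_0/2})$. These estimates are uniform for $|\mathrm{Im}\,w|_\infty\le1$, so $\|P_{t_0}-P^0_{t_0}\Pi\|_{\ell_0}<\delta_0/2$ for large $M$.

In both cases $\cP_0=P_{t_0}$ satisfies Eq.~(\ref{hyp}), and continues to do so under small changes of all four parameters. We take $\mathcal D$ to be the union of these neighbourhoods. Iterating Eq.~(\ref{RG}) gives operators $\cP_{n+1}=S_n\cP_n^KS_n^{-1}$ with
\[
\|\cP_n-Q_{C_n}\|_{\ell_n}\le\delta_n,\qquad\ell_n=K^{n/2}\ell_0,\qquad\delta_n=K^{-3n/8}\delta_0 .
\]
The iteration never stops, because $\delta_n\ell_n$ increases and the total change of $C_n/\ell_n^2$ is $O(\delta_0)$. Moreover $C_n/\ell_n^2=\sD_\infty+O(\delta_n)$ with $\mathrm{Re}\,\sD_\infty>0$. Put $D=(\sD_\infty)_{22}$.

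For large $t$, let $n$ be the largest index with $\ell_n\le\sqrt t/(R+1)$. Write $t=t'+\sum_{j\le n}m_j\ell_j^2$, with $0\le t'<t_0$ and nonnegative integers $m_j$ bounded independently of $t$. Then
\begin{equation}
P_t=P_{t'}\,\cP_0^{m_0}S_0^{-1}\cP_1^{m_1}S_1^{-1}\cdots\cP_n^{m_n}\,S_{n-1}\cdots S_0 .\label{prod}
\end{equation}
Apply the twist $w=(w',w'-\mathbf p)$ with $w'=(\pm i/\sqrt t,0)$. A factor $F=\cP_j$ or $S_j^{\pm1}$ obeys
\[
\|\alpha_w(F)\|\le1+O(\delta_j+\ell_j|w|),\qquad\alpha_w(F)W_0=c_FW_0+O(\delta_j\ell_j|w|),
\]
where $c_F=e^{-Dp^2\ell_j^2}$ or $1$, respectively. The first bound follows from Eq.~(\ref{Qprop}) and Cauchy's estimate. The second follows from the Schwarz lemma, since the error vanishes at $w=0$ and is $O(\delta_j)$ for $|w|_\infty\le1/\ell_j$. The first factor obeys $\alpha_w(P_{t'})W_0=W_0+O(|w|)$.

All partial products in Eq.~(\ref{prod}) are therefore bounded. The errors add up to $O(t^{-1/2}\sum_{j\le n}\ell_j^{1/4})=O(t^{-3/8})$. Combining the two signs of $w'$, we find
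\[
\left\|e^{|k_1|/\sqrt t}\left[P_t(\mathbf p)W_0-e^{-Dp^2t}W_0\right]\right\|\lesssim t^{-3/8}.
\]
Applying Cauchy-Schwarz in Eq.~(\ref{char}) costs a factor $t^{1/4}$, uniformly in $\phi$. This proves the first formula in Eq.~(\ref{main}). Cauchy's estimate in $p$ gives $\langle X\rangle=O(t^{3/8})$ and $\langle X^2\rangle=2Dt+O(t^{7/8})$. In particular $D$ is real, and hence positive. Result A is proved.

\textit{Arithmetic anomalous diffusion.} We turn to Result B. Let $U=0$, and let $\beta$ be rational with denominator $q\ge4$. The quasimomentum $k$, now a real number, is conserved modulo $2\pi/q$. For classical noise, such a conservation law leads to a superposition of diffusions\cite{HKS}. We show that back-action gives the sectors different drift velocities.

Each sector has $q$ atomic states, with energies $\varepsilon_n=-2J\cos(k+n\theta)$ and velocities $v_n=\partial_k\varepsilon_n$. Its generator (\ref{gen}), with $\nu=1$, has compact resolvent. It is holomorphic in $(k,\lambda,\Delta)$ for $|\mathrm{Im}\,\Delta|<\kappa$, and has the eigenvalue zero. The parameters at which this eigenvalue is not algebraically simple form an analytic set. Off that set, the left null vector defines a holomorphic steady velocity $\bar v$. For real parameters, $\bar v$ is the Abel time average of the velocity in the sector.

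Take real $k$ with distinct $\varepsilon_n$, and let $\lambda\to0$. Second-order degenerate perturbation theory reduces the generator near zero to a walk on the $q$ states, with rates
\[
\Gamma_{n\to n\pm1}=\frac{\lambda^2\kappa/2}{\kappa^2+(\Delta+\varepsilon_{n\pm1}-\varepsilon_n)^2}.
\]
This walk is irreducible. Hence zero is simple for small $\lambda>0$, and $\bar v\to\bar v_0=\sum_n\pi_nv_n$, where $\pi$ is the stationary distribution of the walk.

Put $\omega_n=\varepsilon_{n+1}-\varepsilon_n=4J\sin(\theta/2)\sin(k+n\theta+\theta/2)$, and expand $q\pi_n=1+\Delta\pi_n'+O(\Delta^2)$. The probability current is the same on each bond. To first order in $\Delta$, this means that
\[
\pi_{n+1}'-\pi_n'=-\frac{4\omega_n}{\kappa^2+\omega_n^2}-j_0(\kappa^2+\omega_n^2)
\]
for some $j_0$ independent of $n$. We sum by parts, using $4\sin^2(\theta/2)v_n=\partial_k(\omega_{n-1}-\omega_n)$. The term in $j_0$ contains only first and third harmonics of $k+n\theta$, so its sum vanishes for $q\ge4$. We obtain
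\begin{equation}
\partial_\Delta\bar v_0\big|_{\Delta=0}=-\frac{1}{2q\sin^2(\theta/2)}\,\partial_k\ln\prod_{n=1}^q(\kappa^2+\omega_n^2).\label{drift}
\end{equation}
The product is a positive trigonometric polynomial of degree exactly $2q$. The right side is therefore nonzero with zero mean, and so is not constant in $k$.

The complement of a proper complex analytic subset of our domain is connected, and $\partial_k\bar v$ does not vanish identically on it. Consequently $\bar v$ is defined, with $\partial_k\bar v\ne0$, for almost every real $(k,\lambda,\Delta)$. By Fubini's theorem, for almost every $(\lambda,\Delta)$ the velocity $\bar v(k)$ is nonconstant for all these rational $\beta$ at once.

Choose a real smooth function $f(k)$ of period $2\pi/q$, with $\int f\,dk=0$ and $\int f\bar v\,dk\ne0$. As an operator, $f$ commutes with $H$ and $\hat a$. The initial momentum distribution is uniform, so $\langle f\rangle_t=0$. With $v=i[H_0,X]$,
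\[
\left|\int_0^t\langle vf\rangle_s\,ds\right|=|\mathrm{Re}\langle(X-\langle X\rangle_t)f\rangle_t|\le\|f\|\,\sigma(t).
\]
The Abel average of $\langle vf\rangle_s$ is $\int f\bar v\,dk/2\pi\ne0$. Hence $\sigma(t)$ is not $o(t)$.

Finally we use the category argument familiar from closed quasiperiodic systems\cite{Last}. At fixed $t$ the width is continuous in $\beta$. Indeed, each $u_j$ is continuous in $\beta$, and the exponential moments of $X$ and the photon moments are bounded uniformly in $\beta$. For each integer $m\ge2$, the set
\[
\{\beta:\ \sigma(t)>t/\ln t\ \text{for some }t>m\}
\]
is therefore open. It is dense, because it contains the rationals just treated. Intersecting these sets and removing the rationals proves Result B, by Baire's theorem.

\textit{Final remarks.} The two results overlap. At almost every point of $\mathcal D$ with $U=0$, the golden ratio gives exactly diffusive spreading, while irrational ratios arbitrarily close to it give $\limsup\ln\sigma/\ln t=1$. In this region the asymptotic exponent is sensitive to the arithmetic of the wavelength ratio, and at the golden ratio it does not depend on the pump.

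We have not estimated the size of $\mathcal D$ or the time at which diffusion sets in. In particular, we have not shown that $\mathcal D$ contains the points with $\Delta/J=1$ and $\kappa/J=1.2$ simulated in Ref.~\cite{ZC}. Our results suggest that the exponents fitted there describe a crossover, but do not prove it. At $U=0$, Eq.~(\ref{hyp}) is a sufficient condition for diffusion at any detuning, and it involves the propagator at one finite time. It remains open whether this condition is eventually met for all $\lambda$, $\kappa$ and $\Delta$.

\end{document}
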